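\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ep}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Integer farming on the plane: no algorithm classifies phase portraits of
polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every sufficiently large fixed $n$, no algorithm decides whether a given
finite combinatorial diagram is the phase portrait of a planar polynomial vector
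field of degree at most $n$. The corresponding problem for real algebraic curves
is decidable. The proof uses the mechanism that creates canard cycles on the
two-torus: a trajectory may close a connection after any number of turns, and
the topological picture does not record this number. We make the numbers of
turns the unknowns of a Diophantine equation, and write the equation on a curve
of singular points.
\end{abstract}

{\small 2020 Mathematics Subject Classification: Primary 34C05, 03D35; Secondary
37C15, 14P25.

Keywords: polynomial vector fields, topological classification, undecidability,
Hilbert's tenth problem, line arrangements}

\section{Introduction}
Consider a real polynomial system on the plane:
\begin{equation}\label{eq:main}
\begin{cases}
\dot x=Y_1(x,y)\\
\dot y=Y_2(x,y)
\end{cases}\qquad \deg Y_1,\ \deg Y_2\le n.
\end{equation}
Its \emph{phase portrait} is the partition of the plane into orbits, taken up to
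homeomorphism. The problem of topological classification asks which portraits
occur for a given $n$. The second part of Hilbert's 16th problem concerns one
feature of these portraits, their limit cycles; see~\cite{O,L} for recent
progress. The parallel question about real algebraic curves of degree $n$ is
answered, for every $n$, by an algorithm~\cite{BPR}. For vector fields the
classification is unfinished even when $n=2$, see~\cite{ALSV}.

W.~A.~Coppel~\cite{C} hoped that the portraits of quadratic systems could be
characterized by algebraic inequalities. This is not so~\cite{DF}, and several
local problems are also algebraically unsolvable~\cite{A70,I}. Such results
exclude answers of a particular form, but leave room for an algorithm. In 1976,
V.~I.~Arnold~\cite{A76} raised the question of algorithmic decidability in the
qualitative theory of polynomial systems. The negative results for planar flows
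that we know of rely on inputs for which equality is already undecidable:
expressions in elementary functions~\cite{CD}, or computable real
coefficients~\cite{GZ}. To our knowledge, it has remained open whether the
classification problem for~\eqref{eq:main} is decidable. We prove that it is
not, even when the degree is fixed.

The mechanism comes from slow-fast systems on the two-torus. There a trajectory
makes many fast rotations, and closes up into a canard cycle for a whole
sequence of values of the small parameter. This was discovered by
J.~Guckenheimer and Yu.~S.~Ilyashenko~\cite{GI}. I.~V.~Schurov~\cite{S} extended
it to generic systems, and showed how to prescribe the outcome by designing the
slow curve. We use the \emph{index} in such a sequence as an integer unknown.

To state the results we need finite descriptions of portraits. A very small
class will do; any language able to describe this class then inherits the
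undecidability. Let $\Sigma$ be the sphere obtained by adding two \emph{poles}
to the cylinder $(\bbR/\bbZ)\times\bbR$ with coordinates $(\varphi,\rho)$. The
lines $\varphi=\const$ are called \emph{meridians}. Put $o=(0,0)$, so that
$\Sigma\setminus\{o\}$ is a plane.

\begin{definition}
A \emph{diagram} of size $N\ge3$ is a set $K\ni o$ that is a union of some grid
points $(j/N,l)$, where $j,l\in\bbZ$ and $|l|\le N$, and of some straight
segments joining grid points on neighboring grid meridians. It defines a
portrait on $\Sigma\setminus\{o\}$. The singular points are the poles and the
points of $K\setminus\{o\}$. The other orbits are the arcs into which $K$ cuts
the meridians. The diagram is \emph{realizable in degree $n$} if a homeomorphism
$\Sigma\setminus\{o\}\to\bbR^2$ takes these orbits onto the orbits of some
system~\eqref{eq:main}.
\end{definition}

\begin{theorem}\label{thm:main}
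There exists $n_0$ such that, for every fixed $n\ge n_0$, no algorithm decides
whether a given diagram is realizable in degree $n$.
\end{theorem}

\begin{theorem}\label{thm:zfc}
Assume that ZFC is consistent. For every $n\ge n_0$ there is a diagram that is
not realizable in degree $n$, but whose non-realizability cannot be proved in
ZFC.
\end{theorem}

Our portraits contain curves of singular points, and the proof needs them. In a
fixed degree this should be unavoidable: the uniform bound on the number of
limit cycles announced in~\cite{O} leads one to expect only finitely many
portraits with isolated singular points, and a finite set is decidable. We do
not settle the problem for isolated singular points with $n$ as part of the
input. Nor do we answer Arnold's specific questions about the stability or the
limit cycles of an individual system.

Section~\ref{sec:descr} explains the construction informally.
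Section~\ref{sec:spirals} introduces the spirals and the curves that count their
turns. Section~\ref{sec:shape} reduces both theorems to two propositions. The
first is proved in sections~\ref{sec:lines} and~\ref{sec:integers}, and the
second in section~\ref{sec:farm}.

\section{Description of the mechanism}\label{sec:descr}
This section is heuristic and is not used in the proofs.

Take a trajectory that winds slowly towards a focus, advancing by about $\ep$ at
each turn. Mark two points on a ray from the focus. They lie on one trajectory
when their distance is, roughly, $k$ times this step for some integer $k$. This
is the planar counterpart of the coincidence of the two ends of a canard
trajectory in~\cite[Section~2]{S}. A homeomorphism can unwind the spiral.
Therefore the portrait says that $k$ is an integer, but not which one. With
several marked points we get several independent integers.

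To impose an equation on them, multiply the field by a polynomial $F$. The curve
$\{F=0\}$ then consists of singular points and becomes a part of the portrait.
If it has almost as many crossings as its degree allows, it must consist mostly
of straight lines. Incidences of straight lines can add and multiply, by the
classical constructions of von Staudt, which also underlie Mn\"ev's universality
theorem~\cite{Mn}.

The lines must stay away from the marked points, since otherwise they would cut
the turns and reveal their number. So we take the marked points to be isolated
real points of cubics. The one-dimensional part of each cubic runs among the
lines, and its incidences with them determine where the isolated point is.

One of the cubics deliberately cuts many turns. This visible number is the
parameter of the Diophantine equation, and it can be changed without changing
the degree.

\section{Spirals and cubics}\label{sec:spirals}
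By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Ma}, there is a
polynomial $P\in\bbZ[k_1,\dots,k_\nu]$ such that the set
\[
\cA=\{a\ge1 : P(a,k_2,\dots,k_\nu)=0\text{ for some positive integers }
k_2,\dots,k_\nu\}
\]
of positive integers is undecidable. Fix $P$ and put $s=\nu+2$.

Write $z=x+iy$. For $\ep>0$ let $V_\ep$ be the quadratic field
$\dot z=(1+i\ep)(1+z^2)$, that is,
\[
\dot x=1+x^2-y^2-2\ep xy,\qquad \dot y=\ep(1+x^2-y^2)+2xy.
\]
Its components are coprime, and its only singular points are the foci $\pm i$.
In the coordinate $w=(z-i)/(z+i)$ it becomes $\dot w=(2i-2\ep)w$. Put
\begin{equation}\label{eq:coord}
\rho=\log|w|=-\operatorname{artanh}\frac{2y}{1+x^2+y^2},\qquad
\varphi=\frac1{2\pi}\Bigl(\arg w+\frac{\rho}{\ep}\Bigr)\bmod 1 .
\end{equation}
This identifies the Riemann sphere with $\Sigma$, the foci with the poles, and
$\infty$ with $o$. The function $\varphi$ is a first integral. Every nonsingular
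orbit spirals into a focus in at least one direction of time. Hence no arc of an
orbit lies on an algebraic curve.

For $0<\ep<1/100$, $t>1$ and $0<c<1/(4\ep)$, let $C(\ep,t,c)$ be the cubic
\begin{equation}\label{eq:cubic}
(x^2+u^2)(y-2\ep)+\ep c\,x(x^2-u^2)=0,\qquad u=y-t .
\end{equation}

\begin{lemma}\label{lem:cubic}
The cubic~\eqref{eq:cubic} is irreducible over $\bbC$. The point $(0,t)$ is an
acnode, that is, a node with two non-real branches. The other real affine points
form the graph $y=\ep f(x)$ of an analytic function on $\bbR$ with
$|f(x)-2|\le c|x|$. If $\ep\to0$, $t\to3$ and $c$ stays bounded, then
\begin{equation}\label{eq:limit}
f(x)=2-c\,g(x)+o(1)(1+|x|),\qquad g(x)=x\,\frac{x^2-9}{x^2+9},
\end{equation}
uniformly in $x$ and $c$. On compact sets the convergence is in $C^1$.
\end{lemma}

\begin{proof}
In the variables $(x,u)$, the polynomial is the sum of $(t-2\ep)(x^2+u^2)$ and a
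cubic form that does not vanish at $(1,\pm i)$. This gives irreducibility and the
acnode. Away from the acnode the equation reads
\[
y=\ep\bigl(2-c\,H(x,y-t)\bigr),\qquad H(x,u)=x\,\frac{x^2-u^2}{x^2+u^2}.
\]
Here $|H|\le|x|$ and $|H_u|\le4$. For each $x\ne0$ the right-hand side is
therefore a contraction in $y$, and for $x=0$ we get $y=2\ep$. Moreover,
$|H(x,y-t)-g(x)|\le4(|y|+|t-3|)$, which gives~\eqref{eq:limit}. The remaining
claims follow from the implicit function theorem.
\end{proof}

We call this graph the \emph{strand} of the cubic. For a curve $B$ in the
cylinder, parametrized by $\bbR$, its \emph{width} $\lambda(B)$ is the supremum
minus the infimum of a continuous lift of $\varphi$ along $B$. Let $B$ be the
strand of a cubic, or a line $y=\ep(\alpha x+\beta)$ with $|\ep\beta|<1$. Then
$w$ takes no values in $[0,+\infty]$ on $B$, so we may choose
$\arg w\in(0,2\pi)$ there. Consequently,
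\begin{equation}\label{eq:width}
|\lambda(B)-\omega(B)|\le1,\qquad\text{where }\
\omega(B)=\frac{\sup_B\rho-\inf_B\rho}{2\pi\ep}.
\end{equation}

Take numbers $\ep$ and $t_j,c_j$ for $0\le j\le s-1$. Put $C_j=C(\ep,t_j,c_j)$,
and let $w_j=(t_j-1)/(t_j+1)$ be the value of $w$ at the acnode of $C_j$. Put
\[
\eta=1-\frac{w_1}{w_0},\qquad
\kappa_j=\frac1\eta\Bigl(1-\frac{w_{j+1}}{w_j}\Bigr)\quad(1\le j\le\nu).
\]

\begin{definition}\label{def:setting}
These numbers form a \emph{setting} if the following conditions hold.
\begin{itemize}
\item[(S1)] $0<\ep<1/100$, $t_0>\dots>t_{s-1}>1$ and $0<c_j<1/(4\ep)$. Any two of
the cubics have exactly three common points in $\RP$, each of intersection
multiplicity one.
\item[(S2)] $\eta<7\ep$.
\item[(S3)] For some $M\ge1$ we have $\eta M\le1/2$, all $\kappa_j\le M$, and
$|P(v)|<1$ for all $v\in\bbR^\nu$ with $\max_j|v_j-\kappa_j|\le2\eta M^2$.
\item[(S4)] On the strand of $C_0$ we have $\inf|w|/\sup|w|=(w_2/w_1)^{10}$.
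\end{itemize}
\end{definition}

All these conditions are first-order statements about real numbers, with
rational coefficients. Integers enter only through the dynamics.

\begin{lemma}\label{lem:count}
Suppose that in a setting all $s$ acnodes lie on one meridian. Then there are
positive integers $k_1,\dots,k_\nu$ such that $P(k_1,\dots,k_\nu)=0$ and the
width of the strand of $C_0$ differs from $10k_1$ by at most $1$.
\end{lemma}

\begin{proof}
Put $q=e^{-2\pi\ep}$. The numbers $w_j$ are positive and decreasing.
By~\eqref{eq:coord}, $w_{j+1}/w_j=q^{k_j}$ with positive integers
$k_0,\dots,k_\nu$. Since $1-q^2>7\ep$, condition (S2) gives $k_0=1$. Thus
$\eta=1-q$, and for $j\ge1$
\[
\kappa_j=1+q+\dots+q^{k_j-1},\qquad q^{k_j}=1-\eta\kappa_j\ge\tfrac12 .
\]
From $k_jq^{k_j}\le\kappa_j\le k_j$ we get $k_j\le2M$, and then
\[
0\le k_j-\kappa_j\le k_j\eta\kappa_j\le2\eta M^2 .
\]
By (S3), the integer $P(k_1,\dots,k_\nu)$ is zero. By (S4), the strand of $C_0$
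has $\omega=10k_1$, and~\eqref{eq:width} applies.
\end{proof}

\section{Shape of the diagrams}\label{sec:shape}
Put
\[
D=3s^2,\qquad R=4D+1,\qquad J=9D+4 .
\]
A setting will be recorded by a tuple of \emph{data lines}
\[
T_i,\ T_i'\quad(1\le i\le21),\qquad
E_{jl},\ E'_{jl}\quad(0\le j\le s-1,\ 1\le l\le J).
\]
Let $\cS$ be the set of tuples of distinct lines in $\RP$ that, after a suitable
projective transformation and for a suitable setting, have two properties:
\begin{itemize}
\item the $21$ points $T_i\cap T_i'$ are finite and lie on no curve of degree
five, and at each of them $V_\ep$ is nonzero and tangent to $T_i$;
\item for each $j$, the points $E_{jl}\cap E'_{jl}$ are $J$ distinct points of
$C_j$.
\end{itemize}
The set $\cS$ is projectively invariant and depends only on $P$. We use Tarski's
theorem~\cite{T,BPR}: the first-order theory of the ordered field $\bbR$ is
decidable and has effective elimination of quantifiers. In particular, $\cS$ is
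semialgebraic and defined over $\mathbb Q$.

Take a finite set of labels that includes those of the data lines, and a list of
triples of labels. We say that the list \emph{forces} $\cS$ if, in every family
of distinct lines in $\RP$ whose concurrent triples are exactly the listed ones,
the data lines form a tuple from $\cS$. By Tarski's theorem, this property is
decidable.

A \emph{strand} of a diagram $K$ is a simple closed curve in $K$ through $o$,
with $o$ removed. Given $n$, put $m=n-2-3s$.

\begin{definition}
Let $a\ge1$ be an integer. A diagram $K$ is \emph{$a$-admissible} if
$K\setminus\{o\}$ is the union of $s$ isolated points lying on one meridian, $s$
strands $B_0,\dots,B_{s-1}$, and $m$ further strands divided into $R$ groups, so
that the following conditions hold.
\begin{itemize}
\item[(A1)] Any two of the $m$ further strands have exactly one common point.
Each $B_j$ has exactly three common points with every other strand. Two strands
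cross each other at each of their common points.
\item[(A2)] No point lies on strands from three different groups.
\item[(A3)] In each group, some strands carry the labels of the data lines, and
the list of triples of strands of the group that have a common point forces
$\cS$. The function $\varphi$ has a strict local extremum along $T_i$ at
$T_i\cap T_i'$. The point $E_{jl}\cap E'_{jl}$ lies on $B_j$.
\item[(A4)] $|\lambda(B_0)-10a|\le2$.
\end{itemize}
\end{definition}

A diagram has finitely many decompositions into labelled strands, so
admissibility is decidable. The next two propositions hold for all $n\ge n_0$,
where $n_0$ is defined in~\eqref{eq:n0} and depends only on $P$.

\begin{proposition}\label{prop:rigid}
If an $a$-admissible diagram is realizable in degree $n$, then $a\in\cA$.
\end{proposition}

\begin{proposition}\label{prop:farm}
If $a\in\cA$, then some $a$-admissible diagram of size $200n^2a$ is realizable in
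degree $n$.
\end{proposition}

The size in Proposition~\ref{prop:farm} does not depend on $k_2,\dots,k_\nu$.
This is where it matters that the turns are invisible.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $a$, compute the finite list of all $a$-admissible diagrams of size
$200n^2a$. By the two propositions, $a\in\cA$ if and only if some diagram in
this list is realizable in degree $n$. An algorithm for realizability would
therefore decide $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
The equivalence just stated is a theorem of ZFC. If ZFC proved the
non-realizability of every non-realizable diagram, it would prove $a\notin\cA$
whenever this is true. It also proves $a\in\cA$ whenever this is true, by
exhibiting a solution. By consistency, a search through all proofs would then
decide $\cA$.
\end{proof}

The same proofs apply if equivalence is required to preserve the direction of
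motion. One equips each component of the complement of $K$ with a direction, and
includes all the finitely many choices in the list.

\section{Straight lines}\label{sec:lines}
In this section and the next, $K$ is an $a$-admissible diagram, and $h$ is a
homeomorphism that takes its portrait to that of a field $Y$ of degree at most
$n$. Write $Y=F_0X$, where the components of $X$ are coprime, and let $F$ be the
square-free part of $F_0$. The field $X$ has finitely many zeros. Hence the real
affine curve $\{F=0\}$ consists of the images of the strands and, possibly, some
isolated points. Put $e=n-2=m+3s$.

We recall the facts about the $\delta$-invariant that we need; see~\cite{W}. A
reduced complex projective plane curve of degree $d$ with $r$ irreducible
components satisfies
\begin{equation}\label{eq:genus}
\sum_p\delta_p\le\binom{d-1}2+r-1\le\binom d2 .
\end{equation}
The number $\delta_p$ is the sum of the $\delta$-invariants of the local branches
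at $p$ and of their pairwise intersection multiplicities. It is positive exactly
at singular points. Thus $k$ branches give $\delta_p\ge\binom k2$, with equality
only if they are smooth and pairwise transverse. At a real point of a real curve,
each branch invariant under conjugation contributes exactly two real
half-branches, and the other branches contribute none.

For a point $p$ of the complex projective curve $\{F=0\}$, let $b_p$ be the
number of strands whose images contain $p$. Define the \emph{excess}
\[
\xi_p=\delta_p-\binom{b_p}2\ge0 .
\]
Call $p$ a \emph{vertex} if $b_p\ge2$, and a \emph{bad vertex} if in addition
$\xi_p>0$.

\begin{lemma}\label{lem:degree}
The field $X$ vanishes at the images of both poles, $\deg X=2$ and $\deg F=e$. If
$r$ is the number of complex irreducible components of $F$, then
\begin{equation}\label{eq:budget}
\sum_p\xi_p+(e-r)\le D .
\end{equation}
\end{lemma}

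\begin{proof}
The image of a pole is an isolated singular point of $Y$ to which infinitely many
orbits tend. If $X$ did not vanish there, a flow box for $X$ would show that at
most two orbits tend to it. So $X$ has two zeros. Its components are coprime,
hence $\deg X\ge2$ and $\deg F\le e$.

By (A1),
\[
\sum_p\binom{b_p}2=\binom m2+3ms+3\binom s2=\binom e2-D .
\]
Since $e-1\ge R>D$, this exceeds $\binom{e-1}2$. By~\eqref{eq:genus},
$\deg F=e$, and so $\deg X=2$. The first inequality in~\eqref{eq:genus} now
becomes~\eqref{eq:budget}.
\end{proof}

\begin{lemma}\label{lem:straight}
There is a group all of whose strands are mapped by $h$ onto straight lines. Each
$h(B_j)$ lies in a union of components of $F$ of total degree at most $3D+1$.
\end{lemma}

\begin{proof}
Let $G$ be the product of the nonlinear components of $F$. A component of degree
$d\ge2$ contributes $d-1\ge d/2$ to $e-r$. So~\eqref{eq:budget} gives
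$\deg G\le2D$, and there are at most $D$ bad vertices.

Follow the image of a strand. At a point that is not a vertex there is just one
real branch, so we stay in the same component of $F$. At a vertex that is not
bad, all branches are real, smooth and transverse, so opposite half-branches
belong to the same branch. By (A1), the strand passes from a half-branch to the
opposite one. Thus the component can change only at a bad vertex. In particular,
$h(B_j)$ consists of at most $D+1$ arcs, each lying in $\{G=0\}$ or in a linear
component. This proves the second claim.

By (A2), at most $2D$ groups meet bad vertices. At most $2D$ strands are mapped
into $\{G=0\}$, because each has two unbounded ends, while $\{G=0\}$ meets a
large circle in at most $4D$ points. Since $R>4D$, some group has neither defect.
Each of its strands is properly embedded by $h$ into a line, and so covers it.
\end{proof}

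\section{Recovering the integers}\label{sec:integers}
Fix the group given by Lemma~\ref{lem:straight}. Its lines meet pairwise in the
affine plane, so they have the same concurrent triples as its strands. By (A3),
its data lines form a tuple from $\cS$. This provides a setting and a projective
transformation $\gamma$. Put $p_i=h(T_i\cap T_i')$.

\begin{lemma}\label{lem:field}
The transformation $\gamma$ is affine, and takes $X$ to a constant multiple of
$V_\ep$.
\end{lemma}

\begin{proof}
First, $X(p_i)$ is zero or tangent to $h(T_i)$. Otherwise $X$ has a first
integral $\psi$ near $p_i$ that is injective along $h(T_i)$. By the extremum
condition in (A3), arbitrarily close to $T_i\cap T'_i$ there are short meridian
segments that join two distinct points of $T_i$. Such a segment consists of
finitely many orbits, so $\psi\circ h$ is constant on it. This is a
contradiction.

Let $V_1,V_2$ be the components of $V_\ep$, homogenized by a variable $\tau$.
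The foliation of $V_\ep$ is given on $\RP$ by the form
\[
\tau(V_2\,dx-V_1\,dy)+(yV_1-xV_2)\,d\tau .
\]
Its coefficients are cubic forms without a common factor, because $V_1,V_2$ are
coprime and $\tau$ does not divide $yV_1-xV_2$. Its only real invariant line is
$\tau=0$. Pull this form back by $\gamma$, and write the result as
$A_1dx+A_2dy+A_3d\tau$. Since $xA_1+yA_2+\tau A_3=0$, the polynomials $A_1,A_2$
are coprime in the chart $\tau=1$.

In this chart, $A_1X_1+A_2X_2$ has degree at most five and vanishes at all $21$
points $p_i$. Hence it vanishes identically. Both pairs are coprime, so
$(A_1,A_2)$ is a constant multiple of $(X_2,-X_1)$. As $\deg X=2$, the cubic
forms $A_1,A_2$ are divisible by $\tau$. So the line at infinity is invariant
for the pulled-back foliation, and $\gamma$ must preserve it. The lemma follows.
\end{proof}

After an affine change of coordinates we may therefore assume that $Y=FV_\ep$ and
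that $\gamma$ is the identity.

\begin{lemma}\label{lem:acnodes}
The map $h$ takes the isolated points of $K$ onto the acnodes of
$C_0,\dots,C_{s-1}$, and takes $B_0$ onto the strand of $C_0$.
\end{lemma}

\begin{proof}
The set $h(B_j)$ contains $J>3(3D+1)$ points of the irreducible cubic $C_j$. By
Lemma~\ref{lem:straight} and B\'ezout's theorem, $C_j$ is a component of $F$.
These cubics are distinct, so $e-r\ge2s$, and~\eqref{eq:budget} gives
\[
\sum_p\xi_p\le3s^2-2s=6\binom s2+s .
\]
By (S1), any two of the cubics have six non-real intersections, counted with
multiplicity. These contribute at least $6\binom s2$ to the sum. So the total
excess at real points is at most $s$.

The two zeros of $V_\ep$ are the images of the poles. Hence the images of the $s$
isolated points of $K$ are isolated real zeros of $F$. They are singular points
of the curve, and each has excess at least one. Thus no other real point has
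positive excess. At the acnode $p$ of any $C_j$, the curve has at least $b_p+2$
branches, so $\xi_p>0$. The $s$ acnodes are distinct, and the first claim follows.

It also follows that there are no bad vertices. So $h(B_0)$ lies in a single
component, which has degree at most $2D$ and contains $J$ points of $C_0$. This
component is $C_0$. As $h(B_0)$ is a properly embedded line, it is the whole
strand of $C_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Using~\eqref{eq:coord}, regard $h$ as a homeomorphism of $\Sigma$ that fixes $o$
and preserves the pair of poles. The function $\varphi\circ h$ is constant on
orbits, and every meridian meets $K$ in a finite set. Hence $h$ takes meridians
onto meridians, and induces a homeomorphism of the circle $\bbR/\bbZ$. A lift of
this homeomorphism changes the length of any interval by less than $1$.

By Lemma~\ref{lem:acnodes} and (A4), all acnodes lie on one meridian, and the
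width of the strand of $C_0$ differs from $10a$ by less than $3$.
Lemma~\ref{lem:count} gives a zero of $P$ in positive integers with
$|10k_1-10a|<4$. So $k_1=a$, and $a\in\cA$.
\end{proof}

\section{Integer farm}\label{sec:farm}
It remains to build a vector field from a solution of the equation. The lines
must be almost equal to each other, and no two may be parallel. We first adapt
von Staudt's construction to these requirements. We state it in the dual plane,
where $\cS$ is a set of tuples of points and concurrency becomes collinearity.

\begin{lemma}\label{lem:staudt}
There is a number $m_0$, computable from $\cS$, with the following property. Let
$U\subset\bbR^2$ be an open disc, and let $(d_j)\in\cS$ be a tuple of points of
$U$ with distinct abscissas. For every $m'\ge m_0$ it extends to a set of $m'$
points of $U$, with distinct abscissas, whose list of collinear triples forces
$\cS$.
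\end{lemma}

\begin{proof}
\emph{Reading the coordinates.} Choose points $A,B\in U$ and a line $\ell$ that
separates them from all the $d_j$ and meets the line $AB$ at a point $O\in U$.
This is possible near any point of $U$ outside the convex hull of the $d_j$.
Project every $d_j$ to $\ell$ from $A$ and from $B$. The projections lie in $U$.
Choose first $A,B$ and then $\ell$ generically. Then $\ell$ is not vertical, no
$d_j$ lies on $AB$, and all points obtained so far have distinct abscissas.

In suitable projective coordinates, $A$ and $B$ are the infinite points of the
two axes, $\ell$ is the diagonal, and $d_j=(x_j,y_j)$ with $d_1=(0,1)$. The
numbers $x_j,y_j$ are the coordinates of the projections in the projective scale
on $\ell$ in which the projections of $d_1$ and the point $O$ are $0,1,\infty$.

The condition $(d_j)\in\cS$ is a semialgebraic condition on these numbers,
defined over $\mathbb Q$. Replace an inequality $f>0$ by $f\zeta^2=1$ with a new
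variable $\zeta$, and combine equations by products and sums of squares. After
naming the intermediate results, the condition becomes the real solvability of a
finite system of equations of the forms $u+v=v'$ and $uv=v'$. The system depends
only on $\cS$. Fix a solution, and let $W\ni0,1$ be the set of values of its
variables.

\emph{Imposing the equations.} In an auxiliary plane take the grid $W\times W$,
together with the infinite points of the two axes and of the diagonal. Call this
set $Z$. Any set with the same collinear triples is projectively equivalent to
one in which these infinite points are unchanged and $(u,v)$ is replaced by
$(\theta(u),\theta(v))$, where $\theta$ is injective and fixes $0$ and $1$. This
follows from the collinearities along rows, columns and the diagonal.

The relation $u+v=v'$ says that $(0,v)$, $(u,v')$ and the infinite point of the
diagonal are collinear. The relation $uv=v'$ says that $(0,0)$, $(1,v)$ and
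$(u,v')$ are collinear. So $\theta$ preserves all equations of the system. The
cases in which two of the three points coincide are immediate.

\emph{Attaching the grid.} Choose a generic point $Q$ and a generic line $\ell'$
in the auxiliary plane. Project the points $(x_j,0)$, $(y_j,0)$ and the infinite
point of the first axis from $Q$ to $\ell'$. Some projective map takes $\ell'$ to
$\ell$, and these projections to the corresponding points of $\ell$. The image of
$Z\cup\{Q\}$ is disjoint from $\ell$.

The projective maps that fix $\ell$ pointwise act on $\RP\setminus\ell$ as
homotheties and translations. Use one to shrink this image into $U$, and follow it
by a small generic translation. The common point of all vertical lines is not on
$\ell$, so after this translation all our points have distinct abscissas.

Central projection preserves cross-ratios. Therefore, in any set with the same
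collinear triples, the coordinates read on $\ell$ extend to a solution of the
system, and the data belong to $\cS$. The number of points used is bounded in
terms of the system. Adding generic points of $U$, we reach exactly $m'$.
\end{proof}

Put
\begin{equation}\label{eq:n0}
n_0=Rm_0+3s+2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:farm}]
Let $P(k_1,\dots,k_\nu)=0$, where the $k_j$ are positive integers and $k_1=a$.
Throughout, $\ep$ is sufficiently small in terms of this solution.

\emph{The cubics.} Put
\[
q=e^{-2\pi\ep},\qquad w_0=\tfrac12,\qquad w_1=qw_0,\qquad
w_{j+1}=q^{k_j}w_j\quad(1\le j\le\nu).
\]
This defines numbers $t_j$ that tend to $3$ as $\ep\to0$, and puts all acnodes on
one meridian. Condition (S2) holds. So does (S3), with $M=\max k_j$, because
$\eta\to0$ and $\kappa_j\to k_j$.

Put $c_j=1+j/s$ for $j\ge1$. To choose $c_0$, note that
by~\eqref{eq:coord} and~\eqref{eq:limit} the number $\omega$ for the strand of
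$C(\ep,t_j,c)$ tends to
\[
\frac1\pi\,\Bigl(\sup_x-\inf_x\Bigr)\,\frac{2-c\,g(x)}{1+x^2}.
\]
For $c\le3$ this limit is at most $5/\pi<2$, since $|g(x)|\le|x|$. For $c=50a$ it
is at least $40a/\pi>10a$, as one sees at $x=\pm1$. By continuity in $c$, there
is $c_0\in[3,50a]$ for which the strand of $C_0$ has $\omega=10a$. This is (S4).

The function $g$ has exactly three zeros, all simple, and $g(x)/x\to1$ at
infinity. The numbers $c_j$ differ from each other by at least $1/s$.
By~\eqref{eq:limit}, any two strands meet in exactly three points, transversally,
and have different points at infinity. No acnode lies on another cubic. So (S1)
holds, and we have a setting.

\emph{The lines.} To a point $(\alpha,\beta)$ assign the line
$y=\ep(\alpha x+\beta)$. This is a projective identification with the dual plane,
and distinct abscissas correspond to non-parallel lines. Fix, independently of
$\ep$, a small disc $U$ around $(0,2)$. By~\eqref{eq:limit}, every line from $U$
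meets the strand of every $C_j$ in exactly three points, transversally. It misses
the acnodes and the foci, and has $\omega<2$. Its tangencies with $V_\ep$ are the
roots of a quadratic polynomial that tends to
\[
(1+\alpha)x^2+2\beta x+1-\alpha .
\]
These two roots are real and simple, so $\varphi$ has a strict local extremum
along the line at each of them.

Choose open discs $U_1,\dots,U_R\subset U$ with disjoint projections to the
$\alpha$-axis, such that no straight line meets three of them. In each disc choose
data lines as follows. Every point close to a tangency point is itself the
tangency point of a nearby line. So the tangency points of lines from the disc
fill an open set, and we can pick $21$ of them that lie on no quintic. This gives
the $T_i$, and we take a second line $T_i'$ through each of these points.
Similarly, take pairs of lines $E_{jl},E'_{jl}$ through $J$ distinct points of the
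strand of $C_j$. All slopes can be chosen distinct. The resulting tuple belongs
to $\cS$.

Since $m\ge Rm_0$, Lemma~\ref{lem:staudt} extends these tuples to $R$ groups with
$m$ lines in total. Let $F$ be the product of the equations of all the lines and
cubics. The field $Y=FV_\ep$ has degree $m+3s+2=n$. In the
coordinates~\eqref{eq:coord}, the set $K'=\{F=0\}\cup\{o\}$ has the structure
required for admissibility and satisfies (A1)--(A3). By~\eqref{eq:width}, the
width of the strand of $C_0$ is within $1$ of $10a$, and all widths are at most
$11a$.

\emph{The diagram.} Call a meridian \emph{special} if it contains $o$, an acnode,
a crossing of strands, or a tangency of a strand with $V_\ep$. A line has at most
two tangencies, and a cubic has at most twelve by B\'ezout's theorem. So there are
at most $n^2$ special meridians. Each strand consists of at most $13$ arcs on
which the lift of $\varphi$ is strictly monotone, and each arc meets a given
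meridian at most $12a$ times. Hence every meridian contains at most $200na$
points of $K'$.

Put $N=200n^2a$. Choose $N$ meridians that include the special ones, so that no
two special ones are neighbors. Between two neighbors, $K'$ consists of disjoint
graphs of continuous functions of $\varphi$. These extend continuously to both
sides, and on at least one side their endpoints are distinct.

Send the chos    meridians, in cyclic order, to the grid meridians. Send the
points of $K'$ on each of them, in order, to consecutive grid points, with $o$
going to $o$. In each strip, send every graph to the segment with the
corresponding endpoints. Extend the map over the regions between the graphs by
interpolation along meridians. We obtain a homeomorphism of $\Sigma$ that takes
meridians to meridians and $K'$ to a diagram $K$ of size $N$.

This homeomorphism preserves (A1)--(A3), and changes widths by less than $1$. So
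$K$ is $a$-admissible, and $Y$ realizes it. This proves
Proposition~\ref{prop:farm}, and completes the proofs of
Theorems~\ref{thm:main} and~\ref{thm:zfc}.
\end{proof}

\section*{Acknowledgments}
The recurrence of a connection after any number of fast turns, and the plan of
prescribing dynamics by designing a curve, are taken from~\cite{GI,S}. The title
refers to the duck farm of~\cite{S}. A planar relative of this recurrence is known
as sparkling saddle connections~\cite{MP}. The use of a periodic phenomenon to
turn real unknowns into integer ones goes back to D.~Richardson~\cite{R}.
Computing with incidences is due to von Staudt and Mn\"ev.

\begin{thebibliography}{99}
\bibitem{A70} V.~I.~Arnold, \emph{Algebraic unsolvability of the problem of
Lyapunov stability and the problem of topological classification of singular
points of an analytic system of differential equations}, Funct. Anal. Appl.
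\textbf{4} (1970), 173--180.

\bibitem{A76} V.~I.~Arnold, contribution to \emph{Problems of present day
mathematics}, in ``Mathematical Developments Arising from Hilbert Problems'',
Proc. Sympos. Pure Math. \textbf{28}, AMS, 1976.

\bibitem{ALSV} J.~C.~Art\'es, J.~Llibre, D.~Schlomiuk and N.~Vulpe, ``Geometric
Configurations of Singularities of Planar Polynomial Differential Systems'',
Birkh\"auser, 2021.

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy, ``Algorithms in Real Algebraic
Geometry'', 2nd edition, Springer, 2006.

\bibitem{C} W.~A.~Coppel, \emph{A survey of quadratic systems}, J. Differential
Equations \textbf{2} (1966), 293--304.

\bibitem{CD} N.~C.~A.~da Costa and F.~A.~Doria, \emph{Undecidability and
incompleteness in classical mechanics}, Internat. J. Theoret. Phys. \textbf{30}
(1991), 1041--1073.

\bibitem{DF} F.~Dumortier and P.~Fiddelaers, \emph{Quadratic models for generic
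local 3-parameter bifurcations on the plane}, Trans. Amer. Math. Soc.
\textbf{326} (1991), 101--126.

\bibitem{GZ} D.~S.~Gra\c ca and N.~Zhong, \emph{Computing the exact number of
periodic orbits for planar flows}, Trans. Amer. Math. Soc. \textbf{375} (2022),
5491--5538.

\bibitem{GI} J.~Guckenheimer and Yu.~S.~Ilyashenko, \emph{The duck and the devil:
canards on the staircase}, Mosc. Math. J. \textbf{1} (2001), 27--47.

\bibitem{I} Yu.~S.~Ilyashenko, \emph{Algebraic nonsolvability and almost
algebraic solvability of the center--focus problem}, Funct. Anal. Appl.
\textbf{6} (1972), 197--202.

\bibitem{L} E.~Lundberg, \emph{A quartic lower bound for the Hilbert number},
arXiv:2612.01169.

\bibitem{MP} I.~P.~Malta and J.~Palis, \emph{Families of vector fields with finite
modulus of stability}, Lecture Notes in Math. \textbf{898}, Springer, 1981,
212--229.

\bibitem{Ma} Yu.~V.~Matiyasevich, ``Hilbert's Tenth Problem'', MIT Press, 1993.

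\bibitem{Mn} N.~E.~Mn\"ev, \emph{The universality theorems on the classification
problem of configuration varieties and convex polytopes varieties}, Lecture Notes
in Math. \textbf{1346}, Springer, 1988, 527--543.

\bibitem{O} OpenAI, \emph{Uniform bounds for planar polynomial limit cycles},
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{R} D.~Richardson, \emph{Some undecidable problems involving elementary
functions of a real variable}, J. Symbolic Logic \textbf{33} (1968), 514--520.

\bibitem{S} I.~V.~Schurov, \emph{Duck farming on the two-torus: multiple canard
cycles in generic slow-fast systems}, arXiv:1008.0133.

\bibitem{T} A.~Tarski, ``A Decision Method for Elementary Algebra and Geometry'',
2nd edition, University of California Press, 1951.

\bibitem{W} C.~T.~C.~Wall, ``Singular Points of Plane Curves'', Cambridge
University Press, 2004.
\end{thebibliography}

\end{document}
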